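\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,enumerate,amsthm}

\title{Second differences of norms and contractive projections
on $\ell_p(\ell_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lemmens,
Randrianantoanina, and van Gaans that describes the 1-complemented subspaces
of the real space $\ell_p(\ell_q)$ for $p,q\in(1,2)\cup(2,\infty)$. We perturb
one coordinate of a vector and one coordinate of its norming functional, and
Young's inequality then forces a matrix entry of the projection to vanish.
All pairs of exponents are treated at once. The method also yields the results
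of the same authors on $\ell_p(X)$, without their assumption that the second
derivative of the norm of $X$ is bounded on the unit sphere.
\end{abstract}

\begin{small}
\noindent
\textbf{M.S.C. (2020)}. Primary 46B45, 46B04; Secondary 47B37.
\end{small}

\section{Introduction}\label{sec:1}

A linear projection of norm at most one is called contractive, and its range
is called 1-complemented. All closed subspaces of a Hilbert space are
1-complemented, but in other spaces this is a severe restriction. In $\ell_p$,
with $1<p<\infty$ and $p\neq2$, it singles out the closed spans of disjointly
supported vectors (see \cite{An} and \cite[Theorem 2.a.4]{LT}). The survey
\cite{Ran01} gives the history of the subject.

Few vector-valued spaces are understood equally well. Raynaud \cite{Ray}
settled the case of Hilbert-valued $L_p$ spaces, and Randrianantoanina
\cite{Ran97} that of complex $\ell_p(\ell_q)$, by means of Hermitian
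operators. The real spaces $\ell_p(\ell_q)$, with
$p,q\in(1,2)\cup(2,\infty)$, were treated by Lemmens, Randrianantoanina, and
van Gaans \cite{LRG}. Think of the elements as matrices whose rows lie in
$\ell_q$. For $p\neq q$ their theorem says that a subspace is 1-complemented
exactly when it has a basis of disjoint vectors, any two of which either
occupy disjoint sets of rows or have the same norm in every row.

The proof in \cite{LRG}, the only one we know for real scalars, computes the
second derivative of the norm almost everywhere along arbitrary lines. It uses
a smoothness theorem for $\ell_p(X)$ and a measure-theoretic comparison of
second derivatives, and it needs a further series of lemmas when $p$ and $q$
lie on opposite sides of $2$. It is completed by the structure theorem for
semi-band preserving operators \cite{Ran05} and by results from \cite{Ran97}.

Here we prove the theorem without quoting any of these tools. Let $P$ be a
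contractive projection, and let $y$ be a unit vector in its range whose $i$th
coordinate is zero. Changing this coordinate by $t$ changes the norm by
$O(|t|^r)$, where $r$ is $p$ or $q$. For the norming functional of $y$ the
exponent is the conjugate $r^*$. One of $r$ and $r^*$ exceeds $2$, and Young's
inequality then shows that $y$ is disjoint from $Pe_i$ or from $P^*e_i^*$.
Either alternative is enough to construct a disjoint basis. Because we allow
both, the relative position of $p$, $q$, and $2$ plays no role.

The characterization is Theorem \ref{thm:main}. It includes the case $p=q$, in
which the statement in the arXiv version of \cite{LRG} needs a correction.
Section \ref{sec:general}, which is not needed for Theorem \ref{thm:main},
derives the theorems of \cite{LRG} on $\ell_p(X)$ under weaker hypotheses.

Several ingredients come from earlier work. The use of second order behaviour
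of the norm to detect disjointness in the range of a projection is taken from
\cite{Ran04,LvG,LRG}; for a recent second order method in complex spaces see
\cite{Ar}. Lemma \ref{lem:young} is a pointwise variant of the computation
behind Lindenstrauss's duality between the moduli of smoothness and convexity
\cite{Li}. Theorem \ref{thm:criterion} takes the place of the criterion in
\cite{Ran05}, which corresponds to allowing only the first alternative. Its
proof uses $Pe_i$, $P^*e_i^*$, and strict monotonicity, as does
\cite[Section 3]{Ran97}, and it ends with the minimal supports familiar from
$\ell_p$. The comparison of row norms in Section \ref{sec:5} is the
computation of \cite[Lemma 5.4]{Ran97}, which we include in full.

\section{Preliminaries}\label{sec:2}

We fix the notation and record two standard facts about norming functionals.
Scalars are real throughout, and $r^*$ is the exponent conjugate to $r$.

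Let $E$ be a Banach space with a 1-unconditional basis $\{e_i\}_{i\in I}$ and
coordinate functionals $e_i^*$. For $x\in E$ and $z\in E^*$ put $x_i=e_i^*(x)$
and $z_i=z(e_i)$. The \emph{support} $s(\cdot)$ of a vector or functional is
the set of indices of its nonzero coordinates. Two elements of $E\cup E^*$ are
\emph{disjoint} if their supports are. Note that $z(x)=0$ when $z$ and $x$ are
disjoint. A \emph{block basis} of a closed subspace is a Schauder basis of
mutually disjoint vectors. The space $E$ is \emph{strictly monotone} if
$|x|\le|x'|$ and $|x|\neq|x'|$ imply $\|x\|<\|x'\|$. It is \emph{smooth} if
each $x\neq0$ has a unique \emph{norming functional}, that is, a unique
$Jx\in E^*$ with $\|Jx\|=1$ and $Jx(x)=\|x\|$. In that case $Jx$ is the
G\^ateaux derivative of the norm at $x$. Part (b) below goes back to
\cite{An,Ca}.

\begin{lemma}\label{lem:J}
Let $E$ be smooth and strictly monotone, and let $0\neq x\in E$.
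\begin{enumerate}[(a)]
\item $s(Jx)=s(x)$.
\item If $P$ is a contractive projection and $Px=x$, then $P^*Jx=Jx$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex function $t\mapsto\|x+te_i\|$ attains its minimum only at $t=-x_i$.
So its derivative at $0$, which is $(Jx)_i$, vanishes exactly when $x_i=0$.
Part (b) holds because $\|P^*Jx\|\le1$ and $(P^*Jx)(x)=\|x\|$.
\end{proof}

For $1<p<\infty$, the space $\ell_p(X)$ consists of the sequences
$x=(x(k))_{k\in\NN}$ in $X$ with $\|x\|^p=\sum_k\|x(k)\|^p<\infty$. We call
$x(k)$ the $k$th \emph{row} of $x$ and $vs(x)=\{k\colon x(k)\neq0\}$ its
\emph{vector support}. A 1-unconditional basis of $X$ gives one of
$\ell_p(X)$, indexed by pairs $i=(k,j)$, where $k$ is the row. If $X$ is
strictly monotone, so is $\ell_p(X)$. The dual space is $\ell_{p^*}(X^*)$. If
$X$ is smooth, the equality case of H\"older's inequality shows that
$\ell_p(X)$ is smooth, with
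\begin{equation}\label{eq:JX}
(Jx)(k)=\big(\|x(k)\|/\|x\|\big)^{p-1}J(x(k))\qquad(k\in vs(x))
\end{equation}
and all other rows zero. In particular, $\ell_p(\ell_q)$ is smooth and
strictly monotone for $1<q<\infty$, and
\begin{equation}\label{eq:J}
(Jx)_i=\|x\|^{1-p}\,\|x(k)\|_q^{p-q}\,|x_i|^{q-1}\sgn x_i
\qquad(i=(k,j)\in s(x)).
\end{equation}

\section{Second differences of norms and contractive projections}
\label{sec:3}

We first show how to find zeros in the matrix of a contractive projection, and
then how these zeros produce a block basis. In any Banach space write
\[
\Delta_p(x,h)=\|x+h\|^p+\|x-h\|^p-2\|x\|^p .
\]
By convexity this is nonnegative for $p\ge1$. The symbols $O$ and $o$ refer to
$t\to0$.

\begin{lemma}\label{lem:young}
Let $P$ be a contractive projection on a Banach space $E$, let $y$ be a unit
vector in its range, and let $z$ be a norming functional of $y$. Let
$1<p<\infty$, $a\in E$, and $b\in E^*$. If one of $\Delta_p(y,ta)$ and
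$\Delta_{p^*}(z,tb)$ is $o(t^2)$ and the other is $O(t^2)$, then $b(Pa)=0$.
\end{lemma}

\begin{proof}
For $s,t\in\RR$, contractivity and Young's inequality give
\[
(z+sb)(y+tPa)\le\|z+sb\|\,\|y+ta\|
\le\frac1p\|y+ta\|^p+\frac1{p^*}\|z+sb\|^{p^*}.
\]
Add the same inequality for $(-s,-t)$. The linear terms cancel and $z(y)=1$,
so
\[
2st\,b(Pa)\le\frac1p\Delta_p(y,ta)+\frac1{p^*}\Delta_{p^*}(z,sb).
\]
If $\Delta_p(y,ta)=o(t^2)$, put $s=\lambda t$, divide by $t^2$, and let
$t\to0$. In the other case do the same with $s$ and $t$ interchanged. Either
way there is a constant $C$ with $2\lambda\,b(Pa)\le C\lambda^2$ for all
$\lambda\in\RR$. Hence $b(Pa)=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $E$ be a smooth, strictly monotone space with a 1-unconditional basis, and
let $P$ be a contractive projection on $E$ with range $Y$. Suppose that
\begin{itemize}
\item[$(*)$] for every $i$, each unit vector $y\in Y$ with $y_i=0$ is disjoint
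from $Pe_i$ or from $P^*e_i^*$.
\end{itemize}
Then $Y$ has a block basis $\{y^n\}$ of unit vectors, and
\begin{equation}\label{eq:P}
Px=\sum_n Jy^n(x)\,y^n\qquad(x\in E).
\end{equation}
\end{theorem}

\begin{proof}
Let $S$ be the union of the supports of the elements of $Y$. Fix $i\in S$,
choose $w\in Y$ with $w_i=1$, and put $H=\{y\in Y\colon y_i=0\}$. We claim
that some nonzero $u\in Y$ is disjoint from all of $H$. A vector space is not
the union of two proper subspaces, so by $(*)$ one of $Pe_i$ and $P^*e_i^*$ is
disjoint from all of $H$.

In the first case take $u=Pe_i$. It is nonzero, since $Jw(Pe_i)=(Jw)_i\neq0$
by Lemma \ref{lem:J}. In the second case let $B=\bigcup_{y\in H}s(y)$, obtain
$w'$ from $w$ by setting the coordinates in $B$ equal to zero, and take
$u=Pw'$. Then
\[
u_i=(P^*e_i^*)(w')=(P^*e_i^*)(w)=1 .
\]
Thus $u-w\in H$, and so $u$ agrees with $w'$ outside $B$. As
$\|u\|\le\|w'\|$, strict monotonicity forces $u$ to vanish on $B$. This proves
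the claim.

Normalize $u$ and call it $u^i$. It is not disjoint from itself, so
$u^i\notin H$, that is, $i\in s(u^i)$. Therefore $Y=\RR u^i+H$, and
\emph{every element of $Y$ agrees on $s(u^i)$ with a multiple of $u^i$}. In
particular, if $s(u^i)$ and $s(u^m)$ meet, then each contains the other. So
the distinct sets $s(u^i)$ partition $S$. Choose one vector $u^i$ for each of
them, and list the chosen vectors as $\{y^n\}$. Splitting $y\in Y$ along the
partition gives $y=\sum_nc_ny^n$, where the series converges because the basis
of $E$ is unconditional. Hence $\{y^n\}$ is a block basis of $Y$. For $y=Px$,
Lemma \ref{lem:J} gives $c_n=Jy^n(Px)=Jy^n(x)$.
\end{proof}

Since $s(Jy^n)=s(y^n)$, formula (\ref{eq:P}) shows that $P$ is an
\emph{averaging operator} in the terminology of \cite{LRG}.

\section{Contractive projections on $\ell_p(X)$}\label{sec:4}

We now verify $(*)$, first for $X=\ell_q$ and then for the general spaces $X$
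considered in \cite{LRG}.

\subsection{The case $X=\ell_q$}

\begin{theorem}\label{thm:lplq}
Let $p,q\in(1,2)\cup(2,\infty)$. The range of every contractive projection $P$
on $\ell_p(\ell_q)$ has a block basis of unit vectors for which (\ref{eq:P})
holds.
\end{theorem}

\begin{proof}
For $x\in\ell_p(\ell_q)$ and an index $m$ in row $k$ we have
\[
\|x+te_m\|^p=c+(d+|x_m+t|^q)^{p/q},
\]
where $c$ does not depend on $t$ and $d=\|x(k)\|_q^q-|x_m|^q$. If $x_m\neq0$,
this function is infinitely differentiable near $t=0$. Therefore
\begin{equation}\label{eq:orders}
\Delta_p(x,te_m)=
\begin{cases}
O(t^2)&\text{if }x_m\neq0,\\
O(|t|^q)&\text{if }x_m=0\text{ and }x(k)\neq0,\\
O(|t|^p)&\text{if }x(k)=0.
\end{cases}
\end{equation}
The same holds, with conjugate exponents, in the dual space
$\ell_{p^*}(\ell_{q^*})$.

Let $y$ be a unit vector in the range of $P$ with $y_i=0$, and put $z=Jy$.
Since $y$ and $z$ have the same support, they fall under the same case of
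(\ref{eq:orders}) at every index. So there is $r\in\{p,q\}$ such that, for all
$m\in s(y)$,
\begin{align*}
\Delta_p(y,te_i)&=O(|t|^r), & \Delta_{p^*}(z,te_m^*)&=O(t^2),\\
\Delta_p(y,te_m)&=O(t^2), & \Delta_{p^*}(z,te_i^*)&=O(|t|^{r^*}).
\end{align*}
If $r>2$, Lemma \ref{lem:young} and the first line give $e_m^*(Pe_i)=0$ for
all $m\in s(y)$, so $y$ is disjoint from $Pe_i$. If $r<2$, then $r^*>2$ and
the second line gives $e_i^*(Pe_m)=0$ for all $m\in s(y)$, so $y$ is disjoint
from $P^*e_i^*$. Thus Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{The general case}\label{sec:general}

A space is \emph{$C^2$ smooth} if its norm is twice continuously
differentiable away from the origin. We use the following form of
\cite[Definition 3.1]{LRG}.

\begin{definition}\label{def:reflect}
A $C^2$ smooth space $X$ with a 1-unconditional basis \emph{reflects
disjointness} if, for all $x,h\in X$ with $x\neq0$, the function
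$N(t)=\|x+th\|$ has these properties:
\begin{enumerate}[(i)]
\item if $N'(0)=N''(0)=0$, then $x$ and $h$ are disjoint;
\item if $h$ is finitely supported and disjoint from $x$, then
$N'(0)=N''(0)=0$.
\end{enumerate}
\end{definition}

The original definition uses limits of $N''$ at $0$ along sets of full
measure, and for a $C^2$ norm these equal $N''(0)$. It also omits the case in
which $x$ is a multiple of $h$, where (i) and (ii) are vacuous. So the next
result contains Theorems 4.2 and 4.10 of \cite{LRG}, which assume in addition
that the second derivative of the norm is bounded on the unit sphere.

\begin{theorem}\label{thm:general}
Let $p\in(1,2)\cup(2,\infty)$, and let $X$ be a $C^2$ smooth space with a
1-unconditional basis that reflects disjointness. The range of every
contractive projection $P$ on $\ell_p(X)$ has a block basis of unit vectors
for which (\ref{eq:P}) holds.
\end{theorem}

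\begin{proof}
Suppose that $|x|\le|x'|$, $|x_j|<|x'_j|$, and $\|x\|=\|x'\|$ in $X$. Obtain
$\xi$ from $x$ by replacing $x_j$ with $(|x_j|+|x_j'|)/2$. Then
$\|\xi+te_j\|$ is constant near $t=0$ although $\xi_j\neq0$, contrary to (i).
Hence $X$ is strictly monotone, and $\ell_p(X)$ is smooth and strictly
monotone.

For $x$, $h$, and $N$ as in Definition \ref{def:reflect},
\[
\lim_{t\to0}\frac{\Delta_p(x,th)}{t^2}
=p(p-1)N(0)^{p-2}N'(0)^2+pN(0)^{p-1}N''(0),
\]
and both terms are nonnegative. So $\Delta_p(x,th)$ is always $O(t^2)$, and it
is $o(t^2)$ exactly when $N'(0)=N''(0)=0$. To verify $(*)$, let $y$ be a unit
vector in the range of $P$ with $y_i=0$, where $i$ lies in row $k$.

Suppose first that $y(k)\neq0$ or $p>2$. Then $\Delta_p(y,te_i)=o(t^2)$: this
follows from (ii) if $y(k)\neq0$, and from
$\Delta_p(y,te_i)=2\|te_i\|^p$ otherwise. With $u=Pe_i$, contractivity gives
\[
\sum_l\Delta_p\big(y(l),tu(l)\big)=\Delta_p(y,tu)\le\Delta_p(y,te_i)=o(t^2).
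\]
Each term of the sum is nonnegative and hence $o(t^2)$. By (i), $y(l)$ and
$u(l)$ are disjoint for every $l\in vs(y)$. So $y$ is disjoint from $Pe_i$.

Suppose next that $y(k)=0$ and $p<2$. Then $(Jy)(k)=0$, so
$\Delta_{p^*}(Jy,te_i^*)=2\|te_i^*\|^{p^*}=o(t^2)$. Each $m\in s(y)$ lies in a
nonzero row of $y$, so $\Delta_p(y,te_m)=O(t^2)$, and Lemma \ref{lem:young}
gives $e_i^*(Pe_m)=0$. So $y$ is disjoint from $P^*e_i^*$. Now apply Theorem
\ref{thm:criterion}.
\end{proof}

The first of these two cases follows the idea of \cite[Proposition 4.1]{LRG},
with second differences in place of termwise differentiation.

\section{Conclusions}\label{sec:5}

In view of Theorem \ref{thm:lplq}, it remains to decide which block bases span
1-complemented subspaces.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,2)\cup(2,\infty)$ and let $Y$ be a closed subspace of
$\ell_p(\ell_q)$. If $p\neq q$, then $Y$ is 1-complemented if and only if it
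has a basis $\{y^n\}$ such that every pair $n\neq m$ satisfies one of the
following conditions:
\begin{enumerate}[(a)]
\item $vs(y^n)\cap vs(y^m)=\emptyset$;
\item $vs(y^n)=vs(y^m)$, and for every $k$ in this set the rows $y^n(k)$ and
$y^m(k)$ are disjoint and $\|y^n(k)\|_q=\|y^m(k)\|_q$.
\end{enumerate}
If $p=q$, then $Y$ is 1-complemented if and only if it has a block basis.
\end{theorem}

\begin{proof}
Let $P$ be a contractive projection onto $Y$, and take the block basis of
Theorem \ref{thm:lplq}. For $p=q$ nothing more is needed, so let $p\neq q$.
Let $u$ and $v$ be distinct basis vectors and put $w=u+v$. By Lemma
\ref{lem:J} and (\ref{eq:P}),
\[
Jw=P^*Jw=Jw(u)\,Ju+Jw(v)\,Jv .
\]
Given $k\in vs(u)$, compare the two sides at an index of $s(u)$ in row $k$. By
(\ref{eq:J}) and the disjointness of $u$ and $v$,
\[
\bigg(1+\frac{\|v(k)\|_q^q}{\|u(k)\|_q^q}\bigg)^{(p-q)/q}
=\bigg(\frac{\|w(k)\|_q}{\|u(k)\|_q}\bigg)^{p-q}=\|w\|^{p-1}Jw(u).
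\]
As $p\neq q$, there is $c\ge0$ with $\|v(k)\|_q=c\|u(k)\|_q$ for all
$k\in vs(u)$. If $c=0$, then (a) holds. If $c>0$, then $vs(u)\subset vs(v)$,
and exchanging $u$ and $v$ gives equality. Then $c=1$ because $\|u\|=\|v\|$,
and (b) holds.

Conversely, let $\{y^n\}$ be a basis as in the statement. Two vectors
satisfying (b) have the same norm, so we may normalize the basis. For
$x\in\ell_p(\ell_q)$ put $c_n=Jy^n(x)$ and define $Px=\sum_nc_ny^n$
coordinatewise. It suffices to prove $\|Px\|\le\|x\|$. Indeed, the series then
converges in norm, and $Py^n=y^n$ shows that $P$ is a projection onto $Y$. Let
$x^n$ be the restriction of $x$ to $s(y^n)$, so that $c_n=Jy^n(x^n)$. If
$p=q$, then
\[
\|Px\|^p=\sum_n|c_n|^p\le\sum_n\|x^n\|^p\le\|x\|^p .
\]

If $p\neq q$, the distinct sets $vs(y^n)$ are pairwise disjoint. Let $V$ be
one of them and let $C=\{n\colon vs(y^n)=V\}$. The numbers
$a_k=\|y^n(k)\|_q$ do not depend on $n\in C$, and $\sum_{k\in V}a_k^p=1$. By
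(\ref{eq:JX}) we have $|c_n|\le\sum_{k\in V}a_k^{p-1}\|x^n(k)\|_q$ for
$n\in C$, and by disjointness $\sum_{n\in C}\|x^n(k)\|_q^q\le\|x(k)\|_q^q$.
The inequalities of Minkowski and H\"older now give
\begin{align*}
\Big(\sum_{k\in V}\|(Px)(k)\|_q^p\Big)^{1/p}
&=\Big(\sum_{n\in C}|c_n|^q\Big)^{1/q}\\
&\le\sum_{k\in V}a_k^{p-1}\|x(k)\|_q
\le\Big(\sum_{k\in V}\|x(k)\|_q^p\Big)^{1/p}.
\end{align*}
Taking $p$th powers and summing over $V$ completes the proof.
\end{proof}

Theorem 5.1 in the arXiv version of \cite{LRG} does not exclude $p=q$ from the
first assertion, but it must be excluded, as it is in the complex theorem of
\cite{Ran97}. The vectors $e_{(1,1)}+e_{(2,1)}$ and $e_{(1,2)}$ span a
1-complemented subspace of $\ell_p(\ell_p)$. Up to order and scaling they form
its only block basis, and their vector supports are neither disjoint nor
equal.

Finally, the proof of Theorem \ref{thm:lplq} applies to every iterated space
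$\ell_{p_1}(\ell_{p_2}(\cdots\ell_{p_d}))$ with exponents in
$(1,2)\cup(2,\infty)$. If $y\neq0$ vanishes at $i=(k_1,\ldots,k_d)$, one takes
$r=p_\nu$, where $\nu$ is the least integer with $y(k_1)\cdots(k_\nu)=0$. This
integer depends only on $i$ and the support of $y$, so the exponent for $Jy$
is again $r^*$. Hence the contractive projections on these spaces also have
the form (\ref{eq:P}).

\end{document}
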